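\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title{Spectral rigidity and resonance curves of the elliptic Lagrange triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the essential Floquet spectrum of the elliptic Lagrange triangle
determines both the mass parameter and the eccentricity, except when it consists
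of two distinct positive pairs, in which case it need not. Outside that case the
map from parameters to characteristic polynomials is an analytic diffeomorphism
onto an explicit region. For every unit multiplier other than $1$, the lower
resonance curve decreases strictly and the upper curve has a unique nondegenerate
maximum; both obey explicit bounds that become exact at collision. This extends
the recent description of the two curves of the multiplier $-1$. The proofs
continue the Floquet traces to complex eccentricity and control their arguments
along hyperbolic orbits.
\end{abstract}

\section{Introduction and main results}
We study how the Floquet multipliers of the elliptic equilateral three-body
solutions depend on the masses and on the eccentricity. The stability diagram of
this family records the type of the spectrum at each parameter value. We show
that, outside one region of the diagram, the spectrum itself provides global
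coordinates, and we find the shape of the curves along which any prescribed unit
multiplier occurs.

Given positive masses, put
\[
 \beta=\frac{27(m_1m_2+m_2m_3+m_3m_1)}{(m_1+m_2+m_3)^2},\qquad
 d=\sqrt{9-\beta},\qquad d_1=\frac{3-d}2,\qquad d_2=\frac{3+d}2 .
\]
With the true anomaly $t$ as time, the essential part of the variational equation is
\begin{equation}\label{model}
 u''+2Ju'=q^{-1}Du,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
 D=\diag(d_1,d_2),\quad q=1+e\cos t .
\end{equation}
Let $M$ be its period map, and write
\[
 \det(zI-M)=(z^2-h_+z+1)(z^2-h_-z+1),\qquad \Phi_\pm=2-h_\pm,\qquad
 \zeta=e^2,\qquad S=\sqrt{1-\zeta}.
\]
Danby \cite{Dan} and Roberts \cite{Rob} located the stability regions numerically
and by perturbation from the circle. Tschauner \cite{Tsch} split \eqref{model}
into two planar systems, which merge on the arcs
\[
 b_\pm=\bigl(\sqrt{6-2S^2}\pm S\bigr)^2=5+e^2\pm2\sqrt{2(1-e^2)(2+e^2)};
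\]
see also Wang and Zhou \cite{WZ}. Hu, Long, and Sun \cite{HLS} proved by index
theory that each unit multiplier $\omega\ne1$ occurs along two curves, and Hu, Wu,
and Zhu \cite{HWZ} separated these curves for $\omega=-1$. The closest earlier work
is that of Hu and Wu \cite{HW}, who classified the spectrum and the Jordan form
throughout the diagram. In particular, $\Phi_\pm$ are positive for $\beta\le b_-$,
nonreal between the arcs, and negative for $\beta\ge b_+$. For $\omega=-1$ they
proved that the lower curve decreases, that the upper curve has one maximum and one
quadratic contact with $b_-$, and that both have convergent expansions at
collision. Their proof of the shape uses the reflection sectors of the
antiperiodic problem. For other multipliers the shape of the curves appears to have
been known only near $e=0$ \cite{Mar} and numerically \cite{RNE}. The behavior of
$h_\pm$ as $e\to1$ at fixed $\beta$ is determined in \cite{MSS,HWc}, and for a
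related scalar equation the rotation number is monotone in $e$ by \cite{HLOQS}.

Our first theorem identifies the stability diagram with a region in the plane of
characteristic polynomials.

\begin{theorem}[Spectral rigidity]\label{thm:rigid}
On $\mathcal R=\{(\beta,\zeta)\in(0,9)\times[0,1):\beta\le b_+\}$ the analytic map
\[
 (\beta,\zeta)\longmapsto\bigl(\tr M,\ \det(I-M)\bigr)
\]
is injective and has nowhere vanishing Jacobian. The pairs $\{\Phi_+,\Phi_-\}$
attained on $\mathcal R$ are exactly the dilated circular pairs
\[
 \{s\,\Phi_+(\beta_0,0),\ s\,\Phi_-(\beta_0,0)\},\qquad
 0<\beta_0\le9,\quad s\ge1,\quad(\beta_0,s)\ne(9,1).
\]
None of them is attained in the remaining region $b_+<\beta<9$, and there the map
is not injective.
\end{theorem}

In particular, the two libration frequencies are global coordinates on each
stability region. The second theorem describes the traces at fixed masses. They are
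real and distinct exactly when $\zeta>\zeta_+$, where
\[
 \zeta_\pm=\tfrac19\bigl(\beta-9\pm\sqrt{8\beta(9-\beta)}\bigr);
\]
note that $\zeta_-<0$, and that $\zeta_+\le1$ with equality only for $\beta=6$.

\begin{theorem}[Dependence on the eccentricity]\label{thm:ecc}
Fix $0<\beta<9$.
\begin{enumerate}
\item[(i)] For $0\le\zeta<1$ one has $2S^{-2}<\partial_\zeta\log\det(I-M)<6S^{-2}$.
\item[(ii)] Let $\beta\ne6$, and on the interval $\max(\zeta_+,0)<\zeta<1$ relabel
$\Phi_\pm$ as $\Phi_{\rm f},\Phi_{\rm s}$ with $|\Phi_{\rm f}|>|\Phi_{\rm s}|$. Then
\[
 \partial_\zeta\log|\Phi_{\rm f}|>\frac3{2S^2},\qquad
 \partial_\zeta^2\log|\Phi_{\rm s}|>\frac1{2S^4},
\]
and $\Phi_{\rm s}$ has exactly one critical point in this interval.
\item[(iii)] No complex number is a multiplier for more than two eccentricities in $[0,1)$.
\end{enumerate}
\end{theorem}

Thus the spectral radius increases strictly with $e$ wherever the dominant
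multiplier is real and off the unit circle. For $0<\nu\le1/2$ and $0<e<1$, let
$\beta_1(e)<\beta_2(e)$ be the two mass parameters at which
$\omega=\exp(2\pi i\nu)$ is a multiplier.

\begin{theorem}[All resonance curves]\label{thm:curves}
Let $0<\nu\le1/2$.
\begin{enumerate}
\item[(i)] One has $\beta_1'<0$ on $(0,1)$. The curve $\beta_2$ has exactly one
stationary point $e_p\in(0,1)$, and $\beta_2''(e_p)<0$.
\item[(ii)] One has $\beta_2\le b_-$, with equality at some $e_c\in(0,1)$ if and only
if $\nu>1-1/\sqrt2$. In that case $e_c$ is unique, the contact is exactly
quadratic, and $e_c<e_p$.
\item[(iii)] For $0<e<1$,
\[
 \beta_1>\frac{4\sin^2\pi\nu}{\pi^2}\,\frac{S^5}{1+e^2},\qquad
 \beta_2<\frac{12\sin\pi\nu}{\pi}\,\frac{(1+S)\sqrt{S(1+e^2)}}{2+S}.
\]
In both inequalities the ratio of the two sides tends to $1$ as $e\to1$, uniformly in $\nu$.
\end{enumerate}
\end{theorem}

For $\nu=1/2$, parts (i) and (ii) recover the shape and contact results of
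\cite{HW}, and part (iii) shows that the triangle is linearly stable whenever
$\beta\le4S^5/(\pi^2(1+e^2))$. Two questions remain open here: we do not determine
how many parameter values share a spectrum in the region $\beta>b_+$, and we do not
extend the convergent collision expansions of \cite{HW} beyond their leading terms
to other multipliers.

The argument has four steps. First, we express both traces through the value of one
Frobenius solution at a complex zero of $q$. This uses the factorization of the
monodromy from \cite{HWm} and extends a product formula obtained on the arc $b_-$ in
\cite[Proposition~4.1]{HW}. Second, we show that $\Phi_\pm$ have no zeros for complex
$\zeta$, so that they are determined by their arguments on the real axis. Third, for
$\zeta>1$ we confine these arguments by studying Dirichlet problems along the two
branches of a Kepler hyperbola; this step produces the monotonicity and convexity.
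Fourth, we combine the resulting bounds with a Hadamard product in $\beta$ to fix the
sign of the Jacobian.

Section~\ref{sec:formula} derives the formula for the traces, and
Section~\ref{sec:hyp} treats $e>1$. Sections~\ref{sec:ecc}, \ref{sec:rigid},
and~\ref{sec:curves} prove Theorems~\ref{thm:ecc}, \ref{thm:rigid},
and~\ref{thm:curves}, respectively. Appendix~\ref{app} contains the representation
lemma for zero-free functions.

\section{A connection formula for the two traces}\label{sec:formula}
Unless stated otherwise, $0<\beta<9$. We write $K$ for positive constants, $\HH$ for
the open upper half-plane, $E=\diag(1,-1)$, and
$X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For complex $\zeta$ we
take $\Re S\ge0$.

\subsection{The Riccati factors}
Put $\Lambda=3-\beta+3\zeta$ and $B=d^2-3e^2\cos2t$, and let $C$ be either root of
\begin{equation}\label{conic}
 C^2=\Lambda^2-4\beta S^2=(\beta-b_-)(\beta-b_+)=9(\zeta-\zeta_-)(\zeta-\zeta_+).
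\end{equation}
Tschauner's matrix $P_C$, defined by
\begin{equation}\label{ric}
 4dq\,P_C=\begin{pmatrix}2q'(d+3e\cos t)&B+4dq+C\\ B-4dq-C&2q'(d-3e\cos t)\end{pmatrix},
\end{equation}
satisfies $P_C'+P_C^2+2JP_C=D/q$; see \cite{Tsch} and \cite[Proposition~3.1]{WZ}.
Hence the solutions of $u'=P_Cu$ form a two-dimensional space $\mathcal V_C$ of
solutions of \eqref{model}. Since $\tr P_C=q'/q$, the period map on $\mathcal V_C$ has
determinant one; we denote its trace by $2-\Phi(C)$. For $C\ne0$ the spaces
$\mathcal V_{\pm C}$ are complementary, and they are symplectically orthogonal because
$(P_C+J)^T=P_{-C}+J$. For $\zeta\in\overline\HH\setminus[1,\infty)$ we fix the labels by
\begin{equation}\label{labels}
 \Phi_\pm=\Phi\bigl(\pm3\sqrt{\zeta-\zeta_-}\sqrt{\zeta-\zeta_+}\bigr),
\end{equation}
with principal square roots.

Set $z=\exp(it)$, $\vartheta=z\partial_z$, and $u=(x_1,ix_2)^T$. Then \eqref{model} becomes
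\begin{equation}\label{fuchs}
 T_\vartheta x+q^{-1}Dx=0,\qquad T_\lambda=\lambda^2I-2\lambda X,
\end{equation}
and the symplectic form is a constant multiple of
\[
 \Omega(x,\tilde x)=x^TE\vartheta\tilde x-(\vartheta x)^TE\tilde x-2x^TEX\tilde x .
\]
The points $z=0,\infty$ are regular singular, with exponents $0,0,\pm2$. For $0<e<1$
the only other singularity in the unit disk is the zero $r=-e/(1+S)$ of $q$, where
$\vartheta q=S$.

\subsection{The solution of exponent two}
Put $\sigma=r^2=(1-S)/(1+S)$ and $\xi=z/r$. Then
\[
 p:=-q=\frac{(1-\xi)(1-\sigma\xi)}{(1+\sigma)\xi},\qquad
 \frac1p=\sum_{m\ge1}g_m\xi^m,\qquad
 g_m=(1+\sigma)\sum_{j<m}\sigma^j=\frac{1-\sigma^m}S .
\]
Thus $x(\xi)=\sum_{n\ge2}a_n\xi^n$ solves \eqref{fuchs} if
\begin{equation}\label{rec}
 a_2=\binom11,\qquad a_n=T_n^{-1}D\sum_{j=2}^{n-1}g_{n-j}a_j,\qquad
 T_n^{-1}=\frac{nI+2X}{n(n^2-4)}\quad(n\ge3).
\end{equation}
Define $f=(f_1,f_2)^T=(1+S)^{-2}\sum_na_n$ and $F_j=\sqrt{d_j}\,f_j$.

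\begin{lemma}[Properties of the connection vector]\label{lem:f}\leavevmode
\begin{enumerate}
\item[(a)] The vector $f$ is entire in $d$ of order at most $1/2$. It is holomorphic
for $\Re S>0$ and continuous for $\Re S\ge0$, $S\ne0$. For bounded $d$ and $|S|\le1$
one has $|f|\le K|S|^{-K}$, while as $S\to\infty$
\begin{equation}\label{finf}
 f_1=S^{-2}\Bigl(1-\frac{d_2+3}{3S}+o(S^{-1})\Bigr),\qquad
 f_2=S^{-2}\Bigl(1-\frac{d_1+3}{3S}+o(S^{-1})\Bigr).
\end{equation}
\item[(b)] For $S>0$, both $f_2+f_1$ and $(f_2-f_1)/d$ are power series in $d^2$ with
nonnegative coefficients and positive constant term. Moreover $0<f_1<f_2$ for $0<d\le3$.
\item[(c)] For $0\le d\le3$, the functions $S(1+S)(f_2\pm f_1)$ are nondecreasing in $\zeta\in[0,1)$.
\item[(d)] For $d=3$ one has $f_1=1/(S(1+S))$ and $f_2=1/S^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\Re S\ge0$ we have $|\sigma|\le1$, so $|g_m|\le2\min(m,1/|S|)$. By \eqref{rec},
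\[
 \sum_n|a_n|\le K\prod_{n\ge3}\Bigl(1+K(1+|d|)\,n^{-2}\min(n,1/|S|)\Bigr),
\]
which gives the regularity and the growth bounds. As $S\to\infty$ we have
$\sigma\to-1$, and the terms containing two or more factors $g_m$ contribute
$O(S^{-2})$. Hence
\[
 \sum_na_n=a_2+\frac2S\sum_{n\ge3\text{ odd}}T_n^{-1}Da_2+o(S^{-1})
 =a_2+\frac{2I+X}{3S}Da_2+o(S^{-1}),
\]
which is \eqref{finf}.

The components $x_\pm=x_2\pm x_1$ satisfy
$p(\vartheta^2\mp2\vartheta)x_\pm=\frac12(3x_\pm+dx_\mp)$. Their Taylor coefficients
are therefore polynomials in $d$ and the $g_m$ with nonnegative coefficients, even in
$d$ for $x_+$ and odd for $x_-$. For $S>0$ all $g_m$ are positive. This proves (b), the
inequality $f_1>0$ being clear from \eqref{rec}.

Since $\vartheta^2p=p+1$, the function $v=\xi^{\mp1}x_\pm$ satisfies
$\vartheta(p\vartheta v-v\vartheta p)=\frac12\xi^{\mp1}(x_\pm+dx_\mp)$. As $a_n=O(n^{-2})$,
we have $p\vartheta v\to0$ at $\xi=1$, and integration gives
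\begin{equation}\label{wr}
 Sx_+(1)=2(1+S)+\frac12\int_0^1(x_++dx_-)\frac{d\xi}{\xi^2},\qquad
 Sx_-(1)=\frac12\int_0^1(x_-+dx_+)\,d\xi .
\end{equation}
The integrands and $1/(1+S)$ are nonnegative and nondecreasing in $\zeta\in[0,1)$.
Dividing by $1+S$ proves (c).

For $d=3$ we have $\vartheta x_1=2x_2$ and $p(\vartheta^2-4)x_2=3x_2$. The last equation
is also solved by $p\vartheta p$. Evaluating the constant Wronskian at $\xi=0$ and
$\xi=1$ gives $S^2x_2(1)=(1+S)^2$. The first integrand in \eqref{wr} is now
$2\,\partial_\xi(x_1/\xi)$, so $Sx_+(1)=2(1+S)+x_1(1)$. Hence $x_1(1)=(1+S)/S$.
\end{proof}

\begin{proposition}[Connection formula]\label{prop:formula}
For $\zeta\in\overline\HH\setminus[1,\infty)$ and either root $C$ of \eqref{conic},
\begin{equation}\label{formula}
 \Phi(C)=\frac{\pi^2\beta}{18S}\Bigl[(\Lambda+C)d_1f_1^2+(\Lambda-C)d_2f_2^2-2\beta Sf_1f_2\Bigr].
\end{equation}
\end{proposition}
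\begin{proof}
By analytic continuation we may assume $0<e<1$ and $C\ne0$. The period map is
conjugate to the product of the local monodromies at $0$ and $r$, based at a point of
$(r,0)$, and both preserve $\mathcal V_{\pm C}$. By \eqref{ric}, the operator
\[
 Zx=X(4dq\,\vartheta x-\Pi x),\qquad
 \Pi=\begin{pmatrix}2(\vartheta q)(d+3e\cos t)&4dq+B\\4dq-B&2(\vartheta q)(d-3e\cos t)\end{pmatrix},
\]
acts as $\pm C$ on $\mathcal V_{\pm C}$. So the component of a solution $x$ in
$\mathcal V_C$ is $x_C=\frac12(x+Zx/C)$. Let $\phi(z)=r^2\sum_na_n(z/r)^n$, so that
$\phi=z^2(1,1)^T+O(z^3)$ and $\phi(r)=e^2f$. At the origin,
$\Pi=\frac{3e^2}{2z^2}\left(\begin{smallmatrix}-1&-1\\1&1\end{smallmatrix}\right)+O(z^{-1})$.
At $r$ we have $e\cos t=-1$ and $B=\Lambda$. Therefore
\begin{equation}\label{Zvalues}
 (Z\phi)(0)=3e^2\binom{-1}1,\qquad
 (Z\phi)(r)=e^2\begin{pmatrix}\Lambda&-4Sd_2\\4Sd_1&-\Lambda\end{pmatrix}f .
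\end{equation}

We look for a solution $w=\phi\log z+\sum_{n\ge0}w_nz^n$. The orders $z$ and $z^2$ of
\eqref{fuchs} give
\[
 T_1w_1=-\frac2eDw_0,\qquad T_2w_2+2\binom11=\frac4{e^2}(I+DT_1^{-1})Dw_0,
\]
and there is no obstruction at higher orders. The range of $T_2$ is the kernel of the
row $(1,1)$, and
\begin{equation}\label{row}
 (1,1)(I+DT_1^{-1})=-\tfrac13(d_2,d_1).
\end{equation}
Thus $w$ exists whenever $(1,1)w_0=-12e^2/\beta$. Letting $z\to0$ in $\Omega$ gives
$\Omega(w,\phi)=0$ and $\Omega(w,Z\phi)=72e^4/\beta$, so
$\Omega(w_C,\phi_C)=36e^4/(\beta C)\ne0$. The monodromy at $0$ fixes $\phi_C$ and sends
$w_C$ to $w_C+2\pi i\phi_C$. On $\mathcal V_C$ it therefore equals $I+2\pi iR_0$, where
$R_0x=\Omega(x,\phi_C)\phi_C/\Omega(w_C,\phi_C)$.

Near $r$, every solution has the form $x=\tilde x+(R_rx)\log(z-r)$ with $\tilde x$
holomorphic. Here $R_rx$ is the holomorphic solution that vanishes at $r$ and has
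$\vartheta(R_rx)(r)=-Dx(r)/S$. The monodromy is $I+2\pi iR_r$, with $R_r^2=0$.
Consequently
\[
 \Phi(C)=4\pi^2\tr(R_0R_r|_{\mathcal V_C})
 =4\pi^2\frac{\Omega(R_r\phi_C,\phi)}{\Omega(w_C,\phi_C)}
 =\frac{\pi^2\beta C}{9e^4S}\,\phi(r)^TED\,\phi_C(r),
\]
where the numerator was evaluated at $r$. Inserting \eqref{Zvalues} gives \eqref{formula}.
\end{proof}

We record three consequences of \eqref{formula} and \eqref{conic}. First,
\begin{equation}\label{diff}
 \Phi(-C)-\Phi(C)=\frac{\pi^2\beta}{9S}\,C\,(F_2^2-F_1^2).
\end{equation}
Second, if $\zeta<1$ and $C$ is real, then $|\Lambda|>|C|$ and
\begin{equation}\label{square}
 \Phi(C)=\sgn(\Lambda)\frac{\pi^2\beta}{18S}
 \Bigl(\sqrt{|\Lambda+C|}\,F_1-\sgn(\Lambda)\sqrt{|\Lambda-C|}\,F_2\Bigr)^2 .
\end{equation}
Third,
\begin{equation}\label{det}
 \det(I-M)=\Phi_+\Phi_-=\beta^3G^2,\qquad
 G=\frac{\pi^2}{18S}\bigl[2S(d_1f_1^2+d_2f_2^2)-\Lambda f_1f_2\bigr].
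\end{equation}

\subsection{The periodic determinant}
For real $e$ the next lemma is due to Hu, Long, and Sun \cite{HLS}. A decoupling of
positive and negative Fourier modes at the multiplier $1$ is also used in \cite{HWm}.

\begin{lemma}[No periodic solutions for complex eccentricity]\label{lem:zero}
If $0<\beta\le9$ and $\zeta\in\mathbb C\setminus[1,\infty)$, then $\det(I-M)\ne0$.
\end{lemma}
\begin{proof}
Let $x=\sum_nc_nz^n$ be a periodic solution, and put $Y_n=T_nc_n$. Then $Y_0=0$ and
\[
 \tfrac e2(Y_{n-1}+Y_{n+1})+Y_n+Dc_n=0 .
\]
Since $Y_2$ lies in the range of $T_2$, we have $Y_2=\gamma(1,-1)^T$. The row $n=1$ and
\eqref{row} then give $Y_1=\alpha(d_1,-d_2)^T$. Pair the $n$th row with $Y_n$ in the
product $\langle Y,Y'\rangle=\bar Y^TD^{-1}Y'$ and sum over $n\ge1$. This gives
$Q_0+eQ_1=0$, where
\[
 Q_1=\Re\sum_{n\ge1}\langle Y_n,Y_{n+1}\rangle,\qquad
 Q_0=\frac\beta2|\alpha|^2+\sum_{n\ge2}\bigl(\|Y_n\|^2+\bar c_n^TT_nc_n\bigr).
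\]
We have $T_n\ge0$ for $n\ge2$, and $\|Y_2\|^2=12|\gamma|^2/\beta$, so
$|\langle Y_1,Y_2\rangle|=2|\alpha\gamma|\le\frac\beta2|\alpha|^2+\frac12\|Y_2\|^2$.
Hence $|Q_1|\le Q_0$. If $Q_0>0$, then $e$ is real with $|e|\ge1$, which is excluded.
Thus $Y_n=0$ for $n\ge0$. The symmetry $x(z)\mapsto Ex(1/z)$ gives the same for $n<0$,
and then $x=0$ by \eqref{fuchs}.
\end{proof}

For $0\le\zeta<1$ we put $L=\log\det(I-M)$. We will use the identity
\begin{equation}\label{ground}
 \int\Bigl(|v'|^2-|v|^2+\frac{3|v|^2}{2q}\Bigr)dt
 =\int\Bigl(q^2|(v/q)'|^2+\frac{|v|^2}{2q}\Bigr)dt ,
\end{equation}
valid up to the boundary term $q'|v|^2/q$. With $v=\exp(Jt)u$, its left side is the
quadratic form of \eqref{model} at $d=0$.

\begin{lemma}[Dependence of the determinant on the mass]\label{lem:mass}
Fix $0\le\zeta<1$. On $0\le\beta\le9$ the function $G$ is positive and nondecreasing,
and for $0<\beta\le9$
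\[
 G\ge G|_{\beta=0}=\frac{\pi^2(2+S)}{6S^3(1+S)},\qquad 3\le\beta L_\beta\le1+\frac4S .
\]
\end{lemma}
\begin{proof}
The value $G(0)$ follows from Lemma~\ref{lem:f}(d), so $G>0$ on $[0,9]$ by
Lemma~\ref{lem:zero}. Since $G$ is even in $d$, it is entire in $\beta$ of order at
most $1/4$, and \eqref{det} holds for complex $\beta$. At a zero of $G$ there is a
periodic solution $u$. Pairing \eqref{model} with $\bar u$ shows that the positive
quantity \eqref{ground} equals $d$ times a real number. So $d$ is real, and the zero is
negative. By Hadamard's theorem, $G=G(0)\prod_j(1+\beta/\lambda_j)$ with $\lambda_j>0$.
Thus $\log G$ is nondecreasing and concave, and
\[
 3\le\beta L_\beta\le3+2\log\bigl(G(9)/G(0)\bigr).
\]
At $\beta=9$ we have $\Lambda=-3-3S^2$ and, by Lemma~\ref{lem:f}(b),(d),
$f_1=f_2\le S^{-2}$. Hence $G(9)/G(0)\le(1+S)^3/(S^2(2+S))\le8/(3S^2)$. Finally,
$\log(8/3)<1$ and $\log(1/S)\le1/S-1$.
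\end{proof}

\section{The traces along hyperbolic orbits}\label{sec:hyp}
By Lemma~\ref{lem:f}(a) and \eqref{formula}, the functions $\Phi_\pm$ extend
continuously from $\HH$ to $\zeta>1$. In this section $e>1$. Then $q$ has a simple zero
$t_0\in(\pi/2,\pi)$, is positive on $[0,t_0)$, and is negative on $(t_0,\pi]$. Both roots
$C$ are real, and $|C|>|\Lambda|$. At $t_0$,
\[
 4dq\,P_C=\begin{pmatrix}-4d_1q'&\Lambda+C\\\Lambda-C&4d_2q'\end{pmatrix},
\]
so the residue of $P_C$ has eigenvalues $0$ and $1$. Let $W\in\mathcal V_C$ be a nonzero
real solution that is holomorphic at $t_0$ and vanishes there. The first row gives
\begin{equation}\label{slope}
 (\Lambda+C)W_2'(t_0)=4d_2q'(t_0)W_1'(t_0),\qquad q'(t_0)<0,\qquad W'(t_0)\ne0 .
\end{equation}

\begin{lemma}[Dirichlet problems on the two branches]\label{lem:dir}
The numbers $W_1(0)$, $W_2(0)$, and $W_1(\pi)$ are nonzero. If $C>0$, then also $W_2(\pi)\ne0$.
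\end{lemma}
\begin{proof}
Let $I$ be $(0,t_0)$ or $(t_0,\pi)$, and let $t_*\in\{0,\pi\}$ be its other endpoint.
Let $\mathcal H_j$ consist of all $u\in H^1(I;\R^2)$ with $u(t_0)=0$ and $u_j(t_*)=0$.
With $v=\exp(Jt)u$, the form
\[
 Q[u]=\int_I\Bigl((u_1'-2u_2)^2+u_2'^2-4u_2^2+\frac{u^TDu}q\Bigr)dt
 =\int_I\Bigl(|v'|^2-|v|^2+\frac{u^TDu}q\Bigr)dt
\]
is continuous on $\mathcal H_j$ by Hardy's inequality. The diagonal of $P_C$ vanishes at
$t_*$. So if $W_j(t_*)=0$, then $W$ satisfies the natural boundary condition and lies in
the radical of $Q$ on $\mathcal H_j$. We also have
\begin{equation}\label{scalar}
 \int_I\bigl(g'^2+(3/q-4)g^2\bigr)dt\ge0\qquad(g\in H_0^1(I)),
\end{equation}
because $q\sin t$ solves the associated equation and has no zero in $I$.

\emph{The branch $I=(0,t_0)$.} We claim that $Q$ is positive definite on both spaces.
It is affine in $d$ and positive definite at $d=0$ by \eqref{ground}, so it suffices to
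prove $Q\ge0$ at $d=3$. On $\mathcal H_2$ this follows from \eqref{scalar}. For
$\mathcal H_1$, consider the solution
\[
 U_2=q(\cos t-\alpha\sin t),\qquad U_1=\int_0^t(2U_2-e)
\]
of \eqref{model} at $d=3$. Since $U_1(t_0)=\sin t_0-2\alpha\int_0^{t_0}q\sin t\,dt$, we
have $U\in\mathcal H_1$ for some $\alpha>0$. Then $\mathcal H_1=\R U\oplus H_0^1$ is a
$Q$-orthogonal sum, $Q\ge0$ on $H_0^1\subset\mathcal H_2$, and
$Q[U]=-U_2(0)U_2'(0)=\alpha(1+e)^2>0$. This proves the claim, and so $W_1(0)W_2(0)\ne0$.

\emph{The branch $I=(t_0,\pi)$.} Here $q<0$ and $D\le3I$, so \eqref{scalar} gives
$Q[u]\ge3\int|u|^2$ on $H_0^1$, which has codimension one in $\mathcal H_j$. Hence $Q$ is
nonpositive on no two-dimensional subspace. It follows that, if $W_j(\pi)=0$, then
$Q\ge0$ on $\mathcal H_j$ with equality only on $\R W$. For $j=1$ this is impossible,
because $u=q(\sin t,\cos t)^T\in\mathcal H_1$ has
\[
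 Q[u]=\frac12\int_Iq(1+d\cos2t)\,dt=\frac12\int_Iq\,dt-\frac{de}6\sin^3t_0<0 .
\]
If $W_2(\pi)=0$, define $\tilde W\in\mathcal H_2$ by
\[
 \tilde W_2=|W_2|,\qquad \tilde W_1=\int_{t_0}^t\bigl(|W_1'-2W_2|+2|W_2|\bigr)\ge|W_1| .
\]
Since $q<0$, we have $Q[\tilde W]\le Q[W]=0$. So $W$ is a multiple of $\tilde W$, and
$W_1'(t_0)W_2'(t_0)\ge0$. By \eqref{slope} this forces $C<0$.
\end{proof}

\begin{proposition}[Omitted rays]\label{prop:rays}
On $\zeta>1$ the real part of $\Phi_+$ never vanishes, and $\Phi_-$ omits one of the two
closed halves of the imaginary axis.
\end{proposition}
\begin{proof}
Let $H$ be the transport of $u'=P_Cu$ from $0$ to $\pi$, continued from $\zeta\in\HH$ to
$\zeta>1$ by indenting the path at $t_0$. The opposite indentation gives $\bar H$, and
$\det H=q(\pi)/q(0)<0$. Since $P_C(-t)=-EP_C(t)E$, the period map is conjugate to
$HEH^{-1}E$. As in the half-period formula of \cite[Lemma~1]{MSS}, it follows that
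\[
 \Phi(C)=-4H_{12}H_{21}/\det H .
\]
The matrix $HE\bar H^{-1}E$ is the transport along a path that passes $t_0$ and $-t_0$
on the same side. It is thus a local monodromy at $z=0$ or $z=\infty$, and $H\bar H^{-1}$
is a local monodromy at $t_0$. All exponents at these points are integers, so both
matrices have trace $2$. Subtracting the traces gives $\Re(H_{12}\bar H_{21})=0$.

A solution with $u(t_0)\ne0$ has a nonzero logarithmic term at $t_0$, because $D$ is
invertible, and that term is a multiple of $W$. Hence $H-\bar H$ has kernel spanned by
$W(0)$ and image spanned by $W(\pi)=HW(0)$. So, for some real $\gamma\ne0$,
\[
 \Im H_{12}=\gamma W_1(\pi)W_1(0),\qquad \Im H_{21}=-\gamma W_2(\pi)W_2(0).
\]
By Lemma~\ref{lem:dir}, $H_{12}$ is not real. Also $H_{21}\ne0$: otherwise
$0=W_2(\pi)=H_{22}W_2(0)$, and $H$ would be singular. Therefore $H_{21}=i\varrho H_{12}$,
where $\varrho$ is real, nonzero, and continuous in $e$. Thus $\Phi(C)$ is $iH_{12}^2$
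times a real factor of fixed sign, and $H_{12}^2\notin[0,\infty)$. This gives the
assertion for $\Phi_-$. If $C>0$, then $\varrho\Re H_{12}=\Im H_{21}\ne0$ as well. So
$H_{12}^2$ is not real, and $\Re\Phi_+\ne0$.
\end{proof}

\section{Dependence on the eccentricity}\label{sec:ecc}
\subsection{The arguments on the real axis}
By Lemma~\ref{lem:zero} and Proposition~\ref{prop:rays}, $\Phi_\pm$ have no zeros in
$\overline\HH\setminus\{1\}$. At infinity, the root in \eqref{labels} satisfies
$\Lambda+C=-6S^2+O(1)$ and $\Lambda-C=O(1)$. So \eqref{formula} and \eqref{finf} give,
uniformly in $\overline\HH$,
\begin{equation}\label{inf}
 \Phi_+=-\frac{\pi^2\beta d_1}{3S^3}\Bigl(1+\frac{2d_2}{3S}+o(S^{-1})\Bigr),\qquad
 \Phi_-=-\frac{\pi^2\beta d_2}{3S^3}\Bigl(1+\frac{2d_1}{3S}+o(S^{-1})\Bigr).
\end{equation}
Let $\theta_\pm$ be the continuous arguments of $\Phi_\pm$ on $\overline\HH\setminus\{1\}$
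that equal $\mp\pi$ near $-\infty$.

\begin{proposition}[Boundary arguments]\label{prop:args}
On the real axis the arguments take the following values.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Interval & $\theta_+$ & $\theta_-$\\
\midrule
$(-\infty,\zeta_-]$ & $-\pi$ & $\pi$\\
$(\zeta_-,\zeta_+)$ & in $(-\pi,0)$ & $-\theta_+$\\
$[\zeta_+,1)$, if $\beta<6$ & $0$ & $0$\\
$[\zeta_+,1)$, if $\beta>6$ & $-\pi$ & $\pi$\\
$(1,\infty)$ & in $(\pi/2,3\pi/2)$ & in $(3\pi/2,9\pi/2)$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
On $(-\infty,\zeta_-]$ the functions are real and nonzero. On $(\zeta_-,\zeta_+)$ the root
in \eqref{labels} is $i|C|$, so $\Phi_-=\overline{\Phi_+}$, and $\Im\Phi_->0$ by
\eqref{diff} and Lemma~\ref{lem:f}(b). On $[\zeta_+,1)$ both functions have the sign of
$\Lambda$ by \eqref{square}. There $\Lambda$ does not vanish, and it tends to $6-\beta$.
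This proves the first four rows.

On $(1,\infty)$ we have $S=-i|S|$. By \eqref{inf}, the argument $\theta_+$ tends to
$\pi/2$ and $\theta_-$ tends to $5\pi/2$ at $+\infty$, both strictly from above. By
Proposition~\ref{prop:rays}, $\theta_+$ stays in $(\pi/2,3\pi/2)$, while $\theta_-$ stays
either in $(3\pi/2,7\pi/2)$ or in $(5\pi/2,9\pi/2)$.
\end{proof}

Lemma~\ref{lem:f}(a) and \eqref{inf} supply the growth bound in Lemma~\ref{lem:rep}.
We obtain the representation
\begin{equation}\label{rep}
 \partial_\zeta\log\Phi_\pm=\frac1\pi\int_\R\frac{\theta_\pm(\lambda)}{(\lambda-\zeta)^2}\,d\lambda
 \qquad(\zeta\in\HH).
\end{equation}
The integral does not change when a constant is subtracted from $\theta_\pm$. After
this is done, \eqref{rep} extends to any real interval on which the argument vanishes.

\subsection{Monotonicity and convexity}
We need one sign at $e=0$. Expansions of this kind are classical (see \cite{Mar}), and
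we include the short computation.

\begin{lemma}[Resonance curves near the circle]\label{lem:circ}
Let $1/2<\mu<1$. Near the point $(\beta,\zeta)=(4\mu^2(1-\mu^2),0)$, the multiplier
$\exp(2\pi i\mu)$ occurs exactly on an analytic curve
\[
 \beta=4\mu^2(1-\mu^2)+\frac{2\mu^2(1-\mu^2)(7-6\mu^2)}{4\mu^2-1}\,\zeta+O(\zeta^2).
\]
\end{lemma}
\begin{proof}
At $e=0$, equation \eqref{fuchs} acts on the modes $z^{\mu+n}$ by the blocks $V_{\mu+n}$,
where $V_\lambda=T_\lambda+D$ and $\det V_\lambda=\lambda^4-\lambda^2+\beta/4$. At
$\beta=4\mu^2(1-\mu^2)$ only $V_\mu$ is singular. The Schur complement on this mode is
even in $e$ and equals
\[
 V_\mu+\zeta\bigl[\tfrac12D-\tfrac14D(V_{\mu+1}^{-1}+V_{\mu-1}^{-1})D\bigr]+O(\zeta^2).
\]
At this value of $\beta$ one finds $\tr((\adj V_\mu)D)=\mu^2(5-2\mu^2)$ and
\[
 \tr\bigl((\adj V_\mu)DV_{\mu\pm1}^{-1}D\bigr)=\gamma(\pm\mu),\qquad
 \gamma(\mu)=\frac{\mu(6+10\mu-9\mu^3+2\mu^5)}{1+2\mu}.
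\]
So the determinant of the Schur complement has $\beta$-derivative $1/4$ and
$\zeta$-derivative $-\mu^2(1-\mu^2)(7-6\mu^2)/(2(4\mu^2-1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ecc}]
The sum $\theta_++\theta_-$ vanishes on $(-\infty,1)$ and lies in $(2\pi,6\pi)$ on
$(1,\infty)$. Adding the two formulas \eqref{rep} proves (i).

For (ii), work on the whole interval $(\zeta_+,1)$. By \eqref{diff},
$(\Phi_{\rm f},\Phi_{\rm s})$ is $(\Phi_-,\Phi_+)$ if $\beta<6$ and $(\Phi_+,\Phi_-)$ if
$\beta>6$. Subtract from each argument its constant value on this interval. In both
cases the resulting functions satisfy
\[
 \theta_{\rm f}\ge0\ge\theta_{\rm s}\quad\text{on }(-\infty,\zeta_+),\qquad
 \theta_{\rm f}>\frac{3\pi}2,\quad\theta_{\rm s}>\frac\pi2\quad\text{on }(1,\infty).
\]
The two inequalities in (ii) follow from \eqref{rep} and its derivative, whose kernel
$2(\lambda-\zeta)^{-3}$ has the sign of $\lambda-\zeta$.

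Consequently $\partial_\zeta\log|\Phi_{\rm s}|$ increases strictly and tends to $+\infty$
at $1$. It tends to $-\infty$ at $\zeta_+$, by \eqref{formula} and \eqref{diff}. So it has
exactly one zero. If $\beta\ge1$, then $\zeta_+\ge0$ and we are done. If $\beta<1$, then
$\Phi_+(\beta,0)=4\sin^2\pi\mu$, where $\mu\in(1/\sqrt2,1)$ solves $\beta=4\mu^2(1-\mu^2)$.
This expression has positive derivative in $\beta$, and $\Phi_+$ is constant on the curve
of Lemma~\ref{lem:circ}, whose slope is positive. Hence $\partial_\zeta\Phi_+(\beta,0)<0$,
and the critical point is positive.

For (iii), a number $z$ is a multiplier exactly when $y=2-z-z^{-1}$ equals $\Phi_+$ or
$\Phi_-$. If $y$ is not real, then $\det(I-M)=|y|^2$, which by (i) holds at most once. If
$y$ is real, then $\zeta\ge\zeta_+$. The functions $|\Phi_{\rm f}|$ and $|\Phi_{\rm s}|$
have the same value at $\zeta_+$; the first increases strictly and the second is strictly
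log-convex. A level above the common value is therefore attained at most once by each.
Any other level is attained at no more than two points.
\end{proof}

For $\beta<6$ the table also gives $\theta_-\ge\theta_+$, with strict inequality on
$(1,\infty)$. Thus
\begin{equation}\label{ratio}
 \partial_\zeta\log(\Phi_-/\Phi_+)>0\qquad(\beta<6,\ \zeta_+<\zeta<1).
\end{equation}

\section{Global injectivity of the spectral map}\label{sec:rigid}
As coordinates on the plane of characteristic polynomials we use
\[
 L=\log(\Phi_+\Phi_-),\qquad \chi=\frac{\Phi_++\Phi_-}{2\sqrt{\Phi_+\Phi_-}} .
\]
Dilating $\Phi_\pm$ by $s>0$ fixes $\chi$ and adds $2\log s$ to $L$. We have $\chi>1$ for
$\beta<b_-$ and $|\chi|<1$ between the arcs, while $\chi=\pm1$ on $b_\mp$. Put
\[
 N=\Lambda+2S\sqrt\beta=6-2S^2-(\sqrt\beta-S)^2,
\]
which has the sign of $b_+-\beta$. By \eqref{formula}, \eqref{det}, and $G>0$,
\begin{equation}\label{chi}
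 2(1+\chi)\exp(L/2)=AN,\qquad A=\frac{\pi^2\beta}{9S}(F_2-F_1)^2 .
\end{equation}

\begin{proposition}[Sign of the Jacobian]\label{prop:jac}
On $\mathcal R$ one has $\chi_\beta<0$ and $\mathcal J:=L_\beta\chi_\zeta-L_\zeta\chi_\beta>0$.
\end{proposition}
\begin{proof}
Introduce the logarithmic derivatives
\[
 \mathsf m=\beta L_\beta,\quad \mathsf n=S^2L_\zeta,\quad
 \mathsf u=2S^2\partial_\zeta\log(F_2-F_1),\quad \mathsf v=2\beta\partial_\beta\log(F_2-F_1).
\]
Lemma~\ref{lem:mass} and Theorem~\ref{thm:ecc}(i) give $3\le\mathsf m\le1+4/S$ and
$2<\mathsf n<6$. Since $(\sqrt{d_2}\pm\sqrt{d_1})^2=3\pm\sqrt\beta$,
\[
 F_2-F_1=\frac12\sqrt{3-\sqrt\beta}\,\Bigl[(f_2+f_1)+(3+\sqrt\beta)\frac{f_2-f_1}d\Bigr].
\]
Parts (c) and (b) of Lemma~\ref{lem:f} therefore give, respectively,
\[
 \mathsf u\ge1+\frac S{1+S}\ge1+\frac S2,\qquad
 \mathsf v\le\frac{\sqrt\beta}{3+\sqrt\beta}-\frac{\sqrt\beta}{2(3-\sqrt\beta)}
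 =\frac{3\sqrt\beta(1-\sqrt\beta)}{2(9-\beta)} .
\]
In particular $\mathsf v\le3/64$ always, and $\mathsf v\le0$ for $\beta\ge1$. With
$\tau=\beta-3S^2$, differentiation gives $S^2(AN)_\zeta=A\mathsf a$ and
$\beta(AN)_\beta=-A\mathsf b$, where
\[
 \mathsf a=\frac{6-\tau}2+N\mathsf u,\qquad
 \mathsf b=\frac{6+\tau}2-N\Bigl(\frac32+\mathsf v\Bigr).
\]
By \eqref{chi}, $-\chi_\beta$ is a positive multiple of $\mathsf b+N\mathsf m/2$, and
$\mathcal J$ is a positive multiple of $\mathsf{ma}+\mathsf{nb}$. On $\mathcal R$ we have
$0\le N\le6$ and $\tau>-3$, so
\[
 \mathsf b+\frac{N\mathsf m}2\ge\frac{6+\tau}2-N\mathsf v>\frac32-\frac{18}{64}>0 .
\]
Thus $\chi_\beta<0$.

If $\beta<b_-$, then $\chi=\cosh(\frac12\log(\Phi_-/\Phi_+))$ with $\Phi_->\Phi_+$. So
$\chi_\zeta>0$ by \eqref{ratio}, and $\mathcal J>0$.

Now let $b_-\le\beta\le b_+$. Then $\beta\ge1$, so $\mathsf v\le0$. Since $N$ decreases in
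$\beta$ for $\beta\ge1$,
\[
 N\le N|_{\beta=b_-}=4S\sqrt{6-2S^2}-4S^2\le6(\sqrt3-1)<\frac92 .
\]
Also $\mathsf a+\mathsf b\ge6-N/2>0$. If $\mathsf a,\mathsf b\ge0$, there is nothing to
prove. If $\mathsf b<0$, then $\mathsf a>0$, and using $\tau\ge1-3S^2$ we get
\[
 \mathsf{ma}+\mathsf{nb}\ge3\mathsf a+6\mathsf b
 \ge27+\frac32\tau-N\Bigl(6-\frac32S\Bigr)\ge\frac32+\frac{27}4S-\frac92S^2>0 .
\]
If $\mathsf a<0$, then $\mathsf b>6-N/2$, while
\[
 \mathsf a\ge\frac{6-\tau}2+N=3S^2-S\sqrt\beta+\frac32N\ge-3S(1-S)+\frac32N .
\]
Hence
\[
 \mathsf{ma}+\mathsf{nb}>\Bigl(1+\frac4S\Bigr)\mathsf a+12-N
 \ge-3(1-S)(4+S)+\frac32N+12-N\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By \eqref{chi} and \eqref{det}, $\chi\to+\infty$ as $\beta\to0$. So at fixed $\zeta$ the
function $\chi$ decreases strictly from $+\infty$ to $-1$ on $(0,b_+]$. Each level set
$\chi=\chi_0\ge-1$ in $\{\beta\le b_+\}$ is therefore a graph over $0\le\zeta<1$, starting
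at a unique circular point $(\beta_0,0)$. The level $-1$ is the arc $b_+$, which starts at
the corner $(9,0)\notin\mathcal R$. Along each graph, inside $\mathcal R$,
\begin{equation}\label{along}
 \frac{dL}{d\zeta}=-\frac{\mathcal J}{\chi_\beta}>0 .
\end{equation}
Moreover $\beta$ has a positive lower bound $\beta_*$ on the graph: it increases if
$\chi_0>1$, because $\chi_\zeta>0$ there, and it is at least $1$ otherwise. Thus
$L\ge L(\beta_*,\zeta)\to\infty$ as $\zeta\to1$, by Theorem~\ref{thm:ecc}(i). This proves
injectivity and identifies the image.

For $b_+<\beta<9$, formula \eqref{chi} gives $\chi<-1$, so no spectrum from $\mathcal R$
occurs there. On the edge $\beta=9$ we have $F_1=F_2$, and again $\chi=-1$. Choose a point
of $b_+$ with $\zeta>0$. By \eqref{along}, the value of $L$ there exceeds $L(9,0)$. Since
$L$ increases strictly in both variables, its level curve through this point continues as
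a graph over $\beta$ up to the edge $\beta=9$, and by \eqref{along} it does not meet $b_+$
again. On this curve $\chi$ equals $-1$ at both ends and is smaller in between. So $\chi$
takes some value twice there, and the map is not injective.
\end{proof}

\section{Shape and collision scales of the resonance curves}\label{sec:curves}
Fix $0<\nu\le1/2$, put $y=4\sin^2\pi\nu$, and consider the real-analytic function
\[
 \Delta(\beta,\zeta)=\omega^{-2}\det(\omega I-M)=(\Phi_+-y)(\Phi_--y).
\]
We use the following known facts for $0<e<1$. The nullities of $M-\omega I$ add up to two
as $\beta$ runs through $(0,9)$, and the crossing form in $\beta$ is definite
\cite{HLS} (see also \cite[Theorem~1.4]{WZ}). Each nullity is at most one
\cite[Theorem~B]{HWm}. By Jacobi's formula, as in the proof of \cite[Theorem~4.2]{HW}, the
two zeros $\beta_1<\beta_2$ of $\Delta$ are therefore simple, and they depend analytically
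on $e$. Since $\Delta=y^2$ at $\beta=0$, we have $\Delta_\beta<0$ on $\beta_1$ and
$\Delta_\beta>0$ on $\beta_2$. For $\nu=1/2$ we also use
\begin{equation}\label{known}
 \beta_2'(0)=\frac{\sqrt{33}}4,\qquad
 \beta_2(e)\sim\frac{12}{2^{1/4}\pi}(1-e)^{1/4}\quad(e\to1),
\end{equation}
from \cite{HLS} and \cite[Theorem~1.2]{HW}, respectively.

Since $\Phi_\pm$ are nonreal or negative for $\beta>b_-$, we have $\beta_1<\beta_2\le b_-$.
For $\beta<b_-$ we have $0<\Phi_+<\Phi_-$, and both tend to zero with $\beta$. Hence
\begin{equation}\label{sheets}
 \Phi_+<\Phi_-=y\quad\text{on }\beta_1,\qquad \Phi_+\le y\quad\text{on }\beta_2 .
\end{equation}

\begin{lemma}[Explicit bounds for the traces]\label{lem:bounds}
For $0<\beta\le b_-$,
\[
 \Phi_-<\Phi_-^0:=\frac{\pi^2\beta(1+\zeta)}{S^5},\qquad
 \Phi_+>\Phi_+^0:=\frac{\pi^2\beta^2(2+S)^2}{36S(1+\zeta)(1+S)^2}.
\]
Moreover $\Phi_-/\Phi_-^0\to1$ as $\beta\log(2/S)\to0$.
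\end{lemma}
\begin{proof}
By \eqref{square}, with $C\ge0$,
\[
 \Phi_-=\frac{\pi^2\beta}{18S}\bigl(\sqrt{\Lambda+C}\,F_2-\sqrt{\Lambda-C}\,F_1\bigr)^2 .
\]
Here $0<F_1<F_2<\sqrt3\,S^{-2}$ by Lemma~\ref{lem:f}(b),(d), and $\Lambda+C<6(1+\zeta)$.
This proves the first bound. The second follows from \eqref{det} and
Lemma~\ref{lem:mass}, because $\Phi_+^0\Phi_-^0=\beta^3G(0)^2$.

As $\beta\to0$ we have $\Lambda-C=O(\beta)$ and $\Lambda+C=6(1+\zeta)+O(\beta)$, uniformly
in $\zeta$. It remains to show that $S^2f_2\to1$. Since $f_2$ has nonnegative Taylor
coefficients in $d$, its logarithm is convex in $\log d$. By Lemma~\ref{lem:f}(a),(d),
\[
 0\le\log\frac{f_2|_{d=3}}{f_2}\le\frac{\log(3/d)}{\log2}\,\log\frac{f_2|_{d=6}}{f_2|_{d=3}}
 =O\bigl(\beta\log(2/S)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
The inequalities in (iii) follow from \eqref{sheets} and Lemma~\ref{lem:bounds}. In
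particular $\beta_2\le K\sqrt S$, uniformly in $\nu$.

\emph{Shape.} On either curve, $d\beta_j/d\zeta=-\Delta_\zeta/\Delta_\beta$. At a point
where $\Phi_+<\Phi_-=y$, Theorem~\ref{thm:ecc}(ii) gives
$\Delta_\zeta=(\Phi_+-y)\partial_\zeta\Phi_-<0$. Hence $\beta_1'<0$ everywhere, and
$\beta_2'>0$ at such points. Where $\beta_2=b_-$, the two curves are tangent, so
$\beta_2'=b_-'>0$. A stationary point of $\beta_2$ therefore has $\Phi_+=y<\Phi_-$ and
$\partial_\zeta\Phi_+=0$. At this point Theorem~\ref{thm:ecc}(ii) gives
\[
 \frac{d^2\beta_2}{d\zeta^2}=-\frac{(\Phi_--y)\,\partial_\zeta^2\Phi_+}{\Delta_\beta}<0 .
\]
So every stationary point is a nondegenerate maximum, and there is at most one. For
$\nu<1/2$ the curves start at the distinct values $4\nu^2(1-\nu^2)<4\mu^2(1-\mu^2)$, where
$\mu=1-\nu$. Thus $\beta_2$ initially increases, by Lemma~\ref{lem:circ}; for $\nu=1/2$ it
does so by \eqref{known}. Since $\beta_2\to0$ as $e\to1$, a maximum exists. This proves (i).

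\emph{Contact.} Let $\Phi_0(\zeta)=\exp(L/2)$ be the common value of $\Phi_\pm$ on $b_-$.
This arc is the level $\chi=1$. By the proof of Theorem~\ref{thm:rigid}, $\Phi_0$ has
positive derivative and increases from $4\sin^2(\pi/\sqrt2)$ to $+\infty$, as was first
shown in \cite[Proposition~4.1]{HW}. On $b_-$ we have $\Delta=(\Phi_0-y)^2$. So a contact
with $e>0$ exists exactly when $\nu>1-1/\sqrt2$, and it is unique. Near it,
$b_--\beta_2=(1+o(1))(\Phi_0-y)^2/\Delta_\beta$, so the contact is exactly quadratic.
Finally, $\beta_2'(e_c)>0$ gives $e_c<e_p$. This proves (ii).

\emph{Collision.} For $\beta\le K\sqrt S$ and $S\to0$, Lemma~\ref{lem:bounds} gives
$\Phi_-/\Phi_-^0\to1$ uniformly. This proves the assertion for $\beta_1$, and it gives
\[
 \Phi_+/\Phi_+^0=(1+o(1))\,G(\beta)^2/G(0)^2
\]
in the same range. Let $\beta_m$ denote the upper curve for $\nu=1/2$. For $e$ near $1$ we
have $\Phi_0>4$, so $\Phi_+$ takes every value in $(0,4]$ on $(0,b_-)$. By \eqref{sheets},
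$\beta_2$ is then the only solution of $\Phi_+=y$, and $\beta_2\le\beta_m$ for all $\nu$.
The second relation in \eqref{known} says that $\Phi_+^0(\beta_m)\to4=\Phi_+(\beta_m)$.
Hence $G(\beta_m)/G(0)\to1$. By Lemma~\ref{lem:mass}, $G(0)\le G(\beta_2)\le G(\beta_m)$.
Therefore $\Phi_+^0(\beta_2)/y\to1$ uniformly in $\nu$, which completes the proof of (iii).
\end{proof}

\appendix
\section{Recovering a zero-free function from its argument}\label{app}
The following is a variant of the classical exponential representation \cite{AD}.

\begin{lemma}[Exponential representation]\label{lem:rep}
Let $\Phi$ be holomorphic in $\HH$, and continuous and zero-free on
$\overline\HH\setminus\{1\}$, with $|\Phi|\le K(|\zeta|^K+|\zeta-1|^{-K})$. If a continuous
argument $\theta$ of $\Phi$ is bounded on $\R\setminus\{1\}$, then for $\zeta\in\HH$
\[
 \frac{\Phi'(\zeta)}{\Phi(\zeta)}=\frac1\pi\int_\R\frac{\theta(\lambda)}{(\lambda-\zeta)^2}\,d\lambda .
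\]
\end{lemma}
\begin{proof}
Put
\[
 \Psi(\zeta)=\frac1\pi\int_\R\Bigl(\frac1{\lambda-\zeta}-\frac\lambda{1+\lambda^2}\Bigr)\theta(\lambda)\,d\lambda,
 \qquad R=\log\Phi-\Psi .
\]
Since $\Im\Psi$ is the Poisson integral of $\theta$, the imaginary part of $R$ tends to
zero on $\R\setminus\{1\}$. By reflection, $R=\sum_{n\in\mathbb Z}c_n(\zeta-1)^n$ is
holomorphic on $\mathbb C\setminus\{1\}$. Boundedness of $\theta$ gives
$|\Psi|\le K\bigl(\log(2+|\zeta|)+\log^+(1/\Im\zeta)\bigr)$. Hence the mean of $(\Re R)^+$
over $|\zeta-1|=\rho$ is $O(1+|\log\rho|)$. The mean of $\Re R$ is constant, so the mean of
$|\Re R|$ obeys the same bound. For $n\ge1$, the $n$th Fourier coefficient of $\Re R$ on
this circle is $(c_n\rho^n+\bar c_{-n}\rho^{-n})/2$. Letting $\rho\to0$ and $\rho\to\infty$
shows that $R$ is constant.
\end{proof}

\end{document}
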